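# Exact reconstruction and single-frequency uniqueness for phaseless inverse scattering of plane waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klibanov and Romanov asked for the recovery of a refractive index n ≥ 1 in ℝ³ from the modulus of the scattered field on a sphere, with incident plane waves. They solved a linearization of this problem for n ∈ C¹⁵ with regular geodesics. We solve the nonlinear problem by an exact formula, for every bounded measurable n ≥ 1 and with no geometric hypothesis. We also prove uniqueness for a large class of sign-changing contrasts. For n ≥ 1, one sufficiently low frequency suffices, and the far-field amplitude is recovered with Lipschitz stability. Finally, we show that the modulus of the far-field amplitude determines the scatterer up to translation.

## 1. The problem and previous results

Let Ω = {|x| < B} ⊂ ℝ³ and S = ∂Ω. Let 𝓜 be the set of real m ∈ L^∞(ℝ³) that vanish outside Ω. The refractive index is given by n² = 1 + m. For k > 0 and θ ∈ 𝕊², let u = e^{ikθ·x} + uˢ solve

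$$\Delta u+k^2(1+m)u=0,\qquad u^s(r\omega,\theta,k)=\frac{e^{ikr}}{r}\big(A(\omega,\theta,k)+O(1/r)\big),$$

with uˢ outgoing. The field in [1] is the complex conjugate of u. The problem posed there is:

> For m ≥ 0, find m from |uˢ(x,θ,k)| given for x ∈ S, θ ∈ 𝕊² and k ≥ k₀.

**High-frequency results.** In [1], n is C¹⁵ and its geodesics are assumed regular. Theorem 1 of that paper is a progressing-wave expansion. It is used to extract travel times from the data, and the travel-time problem is then linearized and inverted.

Under similar hypotheses, Klibanov, Nguyen and Nguyen [2] proved that data on a frequency interval determine the leading high-frequency term of u. For point sources, nonlinear uniqueness was proved by Klibanov [3] for |u| and by Klibanov and Romanov [4] for |uˢ|. Both results require n ∈ C¹⁵, n ≥ 1 and regular geodesics.

**Results with a reference wave.** Geodesic hypotheses can be avoided if the measurement contains interference with another wave. This wave may be the incident wave [5], a second incident plane wave [6, 7, 8], or a wave produced by an added source and reference object [9].

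**Far-field moduli.** The modulus |A| is invariant under translations of the scatterer. Shape determination from |A| is known in special classes, notably for smooth strictly convex sound-soft obstacles [10].

Newton [11] and Martin [12] used unitarity to recover the phase of a rotation-invariant amplitude under a smallness condition, up to A ↦ −Ā. The paper [13], which I know only from its abstract, applies unitarity to noncentral potentials and states a conditional uniqueness result for the phase.

To my knowledge, the nonlinear problem of [1] has not been solved without geodesic hypotheses, at one frequency or at many. Nor do I know a proof that translations are the only ambiguity in |A| for general media or nonconvex obstacles.

## 2. New results

A *frequency set* is a set K ⊂ (0,∞) with a limit point in [0,∞). Any nondegenerate interval is one. We write dσ for the rotation-invariant **probability** measure on S or 𝕊². The dot product on ℂ³ is bilinear, and N = {ζ ∈ ℂ³ : ζ·ζ = 0}.

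We shall see that k⁻⁴|uˢ|² is real-analytic in k on [0,∞), and that near k = 0

$$k^{-4}|u^s(x,\theta,k)|^2=\sum_{j\ge0}I_j(x,\theta)k^{2j}.\tag{1}$$

The data on any frequency set therefore determine every I_j. For x ∈ S and ζ ∈ N put

$$J_l(x,\zeta)=(-1)^{\lceil l/2\rceil}\frac{(2l+1)!!}{l!}\int_{\mathbb S^2}I_{\lceil l/2\rceil}(x,\theta)(\zeta\cdot\theta)^l\,d\sigma(\theta),$$

$$P_\zeta(x)=\sum_{l\ \mathrm{even}}J_l(x,\zeta),\qquad Q_\zeta(x)=\sum_{l\ \mathrm{odd}}J_l(x,\zeta).$$

For g ∈ C(S) put

$$L_\zeta[g]=4\pi B\int_S(1+2\zeta\cdot x)e^{\zeta\cdot x}g(x)\,d\sigma(x).$$

**Theorem 1 (exact reconstruction).** Let m ∈ 𝓜, m ≥ 0, m ≠ 0. The series P_ζ and Q_ζ converge, and I₀ does not depend on θ. Given ξ ∈ ℝ³ with |ξ| < π/(2B), choose a real vector b ⊥ ξ with |b| = |ξ|, and set

$$\zeta=\tfrac12(b-i\xi),\qquad \eta=\tfrac12(-b-i\xi),\qquad M_\pm=L_{\pm\zeta}\big[\sqrt{I_0}\big].$$

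Then M₋ ≠ 0 and

$$\int m(y)e^{-i\xi\cdot y}dy=\frac1{M_-}\,L_\eta\Big[\sqrt{4\pi^2Q_\zeta^2+M_+M_-P_\zeta}-2\pi Q_\zeta\Big],\tag{2}$$

where the square root has positive real part.

The left side of (2) is entire in ξ, so its Taylor series and Fourier inversion give m. The case m = 0 is recognized by I₀ = 0. Thus Theorem 1 solves the problem of [1] without linearization, smoothness, smallness or any condition on geodesics.

**Theorem 2 (sign changes and local data).** Let m₁, m₂ ∈ 𝓜 have compact support in Ω. Assume that the Newtonian potential of m₁ is not identically zero on S; for example, ∫m₁ ≠ 0 suffices. Let Γ ⊂ S and Θ ⊂ 𝕊² be nonempty open sets, and let K be a frequency set. If |u₁ˢ| = |u₂ˢ| on Γ × Θ × K, then m₁ = m₂.

**Theorem 3 (one frequency).** There are absolute constants c, C > 0 with the following property. Let m₁, m₂ ∈ 𝓜 be nonnegative, and let k > 0 satisfy

$$\varepsilon:=kB+k^2B^2\max_j\|m_j\|_\infty\le c.\tag{3}$$

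Then, at this single frequency,

$$\max_{\mathbb S^2\times\mathbb S^2}|A_1-A_2|\le\frac Ck\,\max_{S\times\mathbb S^2}\big||u_1^s|-|u_2^s|\big|.\tag{4}$$

In particular, |u₁ˢ| = |u₂ˢ| on S × 𝕊² implies m₁ = m₂.

Estimate (4) concerns the exact fields and has no remainder term.

**Theorem 4 (far-field moduli).** In each case below, |A₁| = |A₂| on 𝕊² × 𝕊² at the stated frequencies if and only if the two scatterers are translates of each other.

- **(a)** Nonnegative m₁, m₂ ∈ 𝓜, at one frequency satisfying (3), with a suitable absolute constant c.
- **(b)** Any m₁, m₂ ∈ 𝓜 with ∫m₁ ≠ 0, on a frequency set.
- **(c)** Two bounded, compactly supported potentials q₁, q₂ ≥ 0 in the equation −Δu + qu = k²u, on a frequency set.
- **(d)** Two bounded sound-soft obstacles with C² boundaries and connected exteriors, on a frequency set.

**Scope.** Applying (2) to high-frequency data requires analytic continuation, and I claim no numerical stability for it. The single-frequency results require (3). Sign-changing contrasts with zero exterior Newtonian potential are not covered.

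**Method and credit.** The outgoing and incoming Green functions differ by a smooth kernel. This kernel makes the scatterer generate a reference wave of its own, which the proofs isolate.

The use of products of harmonic exponentials is due to Calderón [14]. Using unitarity as a contraction for the phase is the idea of Newton and Martin. The end of the proof of Theorem 4(b) adapts the bispectrum argument for recovering an image up to translation [15].

## 3. Standard facts

Put e_ζ(y) = e^{ζ·y} and

$$G_sf(x)=\int_\Omega\frac{e^{s|x-y|}}{4\pi|x-y|}f(y)\,dy .$$

The operator G_s : L^∞(Ω) → C(Ω̄) is entire in s. For real k, the norm of G_{ik} is at most B²/2 on both L^∞(Ω) and L²(Ω). We use the following facts. See [16] for (F1) and (F2).

**(F1)** For each k > 0 the operator Id − k²G_{ik}m is invertible on C(Ω̄), and

$$u=(\mathrm{Id}-k^2G_{ik}m)^{-1}e_{ik\theta},\qquad u^s=k^2G_{ik}(mu),\qquad A=\frac{k^2}{4\pi}\int e_{-ik\omega}\,m\,u .$$

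Consequently k⁻⁴|uˢ|² and |A|² are real-analytic in k ∈ [0,∞) and in the directions. If m has compact support in Ω, then |uˢ|² is also real-analytic in x ∈ S. The same formulas extend A holomorphically to Σ × Σ, where Σ = {ω ∈ ℂ³ : ω·ω = 1}.

**(F2)** For real media, real potentials and sound-soft obstacles, reciprocity A(ω,θ) = A(−θ,−ω) holds. So does unitarity:

$$A(\omega,\theta)-\overline{A(\theta,\omega)}=2ik\int_{\mathbb S^2}A(\omega,\nu)\overline{A(\theta,\nu)}\,d\sigma(\nu).\tag{5}$$

Translating the scatterer by z multiplies A(ω,θ) by e^{ik(θ−ω)·z}.

**(F3)** The complex amplitude A on 𝕊² × 𝕊² at one k > 0 determines a real, bounded, compactly supported potential, and hence also such a contrast. This goes back to Nachman, Novikov and Ramm; [17] covers this class. The same data determine a sound-soft obstacle as in Theorem 4(d), by Schiffer's theorem [16, Chapter 5].

## 4. Proofs of Theorems 1 and 2

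**Lemma 1.** Let ζ ∈ N.

(i) If p is a homogeneous polynomial of degree d ≤ l + 1, then

$$\frac{(2l+1)!!}{l!}\int_{\mathbb S^2}p(\theta)(\zeta\cdot\theta)^l\,d\sigma(\theta)=\begin{cases}p(\zeta),&d=l,\\0,&d\ne l.\end{cases}$$

(ii) For f ∈ L^∞(Ω), we have L_ζ[G₀f] = ∫_Ω f e_ζ.

*Proof.* (i) The function (ζ·θ)^l is a spherical harmonic of degree l, so the integral vanishes for d < l. For d = l + 1 it vanishes by parity.

For d = l it suffices to take p(θ) = (a·θ)^l, since these polynomials span. The claim follows by comparing coefficients of t^l in

$$\int((a+t\zeta)\cdot\theta)^{2l}d\sigma(\theta)=\frac{(a\cdot a+2t\,a\cdot\zeta)^l}{2l+1}.$$

(ii) The Legendre expansion of 1/|x−y| gives

$$\int_S\frac{(\zeta\cdot x)^l}{|x-y|}\,d\sigma(x)=\frac{(\zeta\cdot y)^l}{(2l+1)B},\qquad |y|<B.$$

Multiply by (2l+1)B/l!, sum over l, and integrate against f. ∎

For m ∈ 𝓜 and ζ ∈ ℂ³ define

$$M(\zeta)=\int m\,e_\zeta,\qquad V_\zeta=G_0(me_\zeta).$$

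Thus V₀ is the Newtonian potential of m. Lemma 1(ii) gives

$$L_\eta[V_\zeta]=M(\eta+\zeta),\qquad\eta\in N.\tag{6}$$

**Lemma 2.** For every m ∈ 𝓜, expansion (1) holds and the series P_ζ, Q_ζ converge. On S we have I₀ = V₀² and

$$P_\zeta=V_\zeta V_{-\zeta},\qquad 4\pi Q_\zeta=M(\zeta)V_{-\zeta}-M(-\zeta)V_\zeta\qquad(\zeta\in N).\tag{7}$$

*Proof.* Fix x ∈ S. For ζ ∈ ℂ³ and small s ∈ ℂ, regarded as independent variables, define the holomorphic functions

$$F(\zeta,s)=\big[G_sm(\mathrm{Id}+s^2G_sm)^{-1}e_\zeta\big](x),\qquad H(\zeta,s)=F(\zeta,s)F(-\zeta,-s).$$

By (F1), uˢ = k²F(ikθ, ik). Since m is real, the Taylor coefficients of F are real. Hence

$$k^{-4}|u^s|^2=H(ik\theta,ik).$$

The function H is even in (ζ,s), so

$$H(\zeta,s)=\sum_{j\ge0}\sum_{d=0}^{2j}h_{j,d}(\zeta)\,s^{2j-d},$$

where h_{j,d} is a homogeneous polynomial of degree d. This proves (1), with I_j(x,θ) = (−1)^j Σ_d h_{j,d}(θ).

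Lemma 1(i) now gives J_{2j} = h_{j,2j}(ζ) and J_{2j−1} = h_{j,2j−1}(ζ) for ζ ∈ N. The two series therefore converge, and

$$P_\zeta(x)=H(\zeta,0),\qquad Q_\zeta(x)=\partial_sH(\zeta,0).$$

Finally,

$$F(\zeta,s)=V_\zeta(x)+\frac{s}{4\pi}M(\zeta)+O(s^2),$$

because every multiple-scattering term carries a factor s². This yields (7) and I₀ = H(0,0) = V₀². ∎

For ζ ∈ N set α = M(−ζ)V_ζ and β = M(ζ)V_{−ζ}. Then (7) implies

$$\beta-\alpha=4\pi Q_\zeta,\qquad\Big(\frac{\alpha+\beta}2\Big)^2=4\pi^2Q_\zeta^2+M(\zeta)M(-\zeta)P_\zeta .\tag{8}$$

**Proof of Theorem 1.** The vectors ζ and η in the statement lie in N, and η + ζ = −iξ. Since V₀ > 0, we have V₀ = √I₀. By (6), M± = M(±ζ).

Next,

$$\alpha(x)=\iint\frac{m(y)m(z)}{4\pi|x-y|}\,e^{\zeta\cdot(y-z)}\,dy\,dz .$$

Here |Im ζ·(y−z)| ≤ B|ξ| < π/2, so Re α > 0. In particular M₋ ≠ 0. The same argument gives Re β > 0.

By (8), the square root in (2) equals (α+β)/2. The whole bracket therefore equals α = M₋V_ζ. Now (6) gives (2). ∎

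**Proof of Theorem 2.** By analyticity in each variable, |u₁ˢ| = |u₂ˢ| on S × 𝕊² × (0,∞). The two media thus have the same I_j, P_ζ and Q_ζ.

All the potentials below are real-analytic on S. We use repeatedly that a product of two such functions vanishes identically only if one factor does.

Equality of the I₀ gives V₀⁽²⁾ = γV₀⁽¹⁾ on S, for a constant γ ∈ {1, −1}. By (6), M₂ = γM₁ on N.

The function M₁ is not identically zero on N. Otherwise m₁ would annihilate all the polynomials (ζ·y)^l with ζ ∈ N. These span the harmonic polynomials, so V₀⁽¹⁾ would vanish on S.

The cone N is the image of ℂ² under (p,q) ↦ (p²−q², i(p²+q²), 2pq). Hence M₁(ζ)M₁(−ζ) ≠ 0 on a dense subset of N. Fix ζ in this subset.

By (8), β₁ − α₁ = β₂ − α₂ and α₂ + β₂ = ±(α₁ + β₁), with one sign on all of S. By (6),

$$L_0[\alpha_j+\beta_j]=2M_1(\zeta)M_1(-\zeta)\neq0,\qquad j=1,2,$$

so the sign is +. Thus α₁ = α₂, which means V_ζ⁽²⁾ = γV_ζ⁽¹⁾ on S.

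By (6) and continuity, M₂(η+ζ) = γM₁(η+ζ) for all η, ζ ∈ N. Since N + N contains iℝ³, we conclude that m₂ = γm₁.

Suppose γ = −1. Write m = m₁, V₀ = G₀m and Z = G₀(mV₀). Up to terms of total degree at least three in (ζ,s),

$$F_1=G_s(me_\zeta)-s^2Z,\qquad F_2=-G_s(me_\zeta)-s^2Z .$$

It follows that 0 = I₁⁽¹⁾ − I₁⁽²⁾ = 4V₀Z on S, so Z = 0 on S. But Lemma 1(ii) gives

$$L_0[Z]=\int mV_0=\int_{\mathbb R^3}|\nabla V_0|^2>0 .$$

This contradiction shows that γ = 1. ∎

## 5. Proof of Theorem 3

We suppress the fixed frequency k from the notation.

**Lemma 3.** For m ∈ 𝓜 and x ∈ Ω̄,

$$u^s(x,\theta)-\overline{u^s(x,-\theta)}=2ikW(x,\theta),\qquad W(x,\theta):=\int_{\mathbb S^2}\overline{u(x,-\omega)}\,A(\omega,\theta)\,d\sigma(\omega).\tag{9}$$

*Proof.* This is the classical relation between outgoing and incoming solutions. The kernel of G_{ik} − G_{−ik} is (ik/2π)∫e^{ikω·(x−y)}dσ(ω). So (F1) gives

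$$(\mathrm{Id}-k^2G_{-ik}m)\,u(\cdot,\theta)=e_{ik\theta}+2ik\int e_{ik\omega}\,A(\omega,\theta)\,d\sigma(\omega).$$

Conjugating (F1) shows that the inverse of the operator on the left maps e_{ikω} to $\overline{u(\cdot,-\omega)}$. Apply this inverse and cancel the incident waves. ∎

By scaling we may take B = 1. Then k ≤ ε. All O(·) constants below are absolute, and c is taken sufficiently small.

Write U_j for u_jˢ on S × 𝕊², and let δ = max ||U₁| − |U₂||. Put

$$a_j=\frac{k^2}{4\pi}\int m_j,\qquad v_j=k^2(G_0m_j)|_S .$$

Then a_j/2 ≤ v_j ≤ ε and ∫_S v_j dσ = a_j. The Neumann series gives u_j = 1 + O(ε) on Ω̄. Because m_j ≥ 0, it follows from (F1) that

$$U_j=v_j(1+O(\varepsilon)),\qquad A_j=a_j(1+O(\varepsilon)).\tag{10}$$

Order the media so that a := a₁ ≥ a₂. If a₂ = 0, then (4) follows at once from (10). So assume a₂ > 0.

Let φ = arg(U₂/U₁), with the principal branch. By (10), φ is continuous and φ = O(ε). Set

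$$t=\max|\varphi|,\qquad E=\varepsilon t+\frac{\delta}{ka}.$$

Since k, a ≤ 1, both δ and δ/a are at most E. By the definition of φ,

$$U_2=U_1e^{i\varphi}+O(\delta),\qquad U_2-U_1=v_1\big(i\varphi+O(\varepsilon t)\big)+O(\delta).\tag{11}$$

We will show that t = O(E).

**Step 1: reciprocity.** Separation of variables in |x| > 1 gives

$$A_j(\omega,\theta)=\int_S\kappa(\omega\cdot x)\,U_j(x,\theta)\,d\sigma(x),\qquad\kappa=\sum_{l\ge0}\frac{(2l+1)\,\mathsf P_l}{i^{l+1}k\,h_l^{(1)}(k)} .$$

Here 𝖯_l are the Legendre polynomials and h_l⁽¹⁾ are the spherical Hankel functions. The term l = 0 equals e^{−ik}.

The quantity |k h_l⁽¹⁾(k)|² is a polynomial in k⁻² with positive coefficients and top term ((2l−1)!!)²k^{−2l} [18, §10.49]. Thus |k h_l⁽¹⁾(k)| ≥ k^{−l}, and κ = 1 + O(k) on [−1,1].

Define the real function

$$\lambda(\theta)=\frac1a\int_Sv_1(x)\varphi(x,\theta)\,d\sigma(x).$$

It satisfies |λ| ≤ t. From (11),

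$$(A_2-A_1)(\omega,\theta)=a\big(i\lambda(\theta)+O(E)\big).\tag{12}$$

Reciprocity gives A_j(θ,θ) = A_j(−θ,−θ). Hence

$$\lambda(\theta)-\lambda(-\theta)=O(E).\tag{13}$$

**Step 2: the reference wave.** We compute X = W₂e^{−iφ} − W₁ on S × 𝕊² in two ways.

First, W₁ = a(1 + O(ε)), and

$$W_2-W_1=\int\overline{u_1(x,-\omega)}\,(A_2-A_1)(\omega,\theta)\,d\sigma(\omega)+\int\overline{(U_2-U_1)(x,-\omega)}\,A_2(\omega,\theta)\,d\sigma(\omega).$$

By (12), the first integral is a(iλ(θ) + O(E)). The second is O(aE), because A₂ = O(a) and, by (11) and v₁ ≤ ε, U₂ − U₁ = O(εt + δ). Therefore

$$X=e^{-i\varphi}(W_2-W_1)+(e^{-i\varphi}-1)W_1=a\big(i\lambda(\theta)-i\varphi(x,\theta)+O(E)\big).\tag{14}$$

Second, put τ = φ(x,θ) + φ(x,−θ). By (9), (10) and (11),

$$2ikX=\overline{U_1(x,-\theta)}\,(1-e^{-i\tau})+O(\delta)=iv_1\tau\,(1+O(\varepsilon))+O(\delta).\tag{15}$$

Let Y = v₁τ/(2ka), which is real. Comparing (14) and (15) gives

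$$Y(1+O(\varepsilon))=i(\lambda-\varphi)+O(E).$$

In particular Y = O(t + E), so εY = O(E). Hence Y = i(λ − φ) + O(E).

Take real and imaginary parts. Since v₁ ≥ a/2, we have |τ| ≤ 4k|Y|, and so

$$\varphi(x,\theta)+\varphi(x,-\theta)=O(E),\qquad\varphi(x,\theta)-\lambda(\theta)=O(E).\tag{16}$$

**Step 3: conclusion.** The second estimate in (16) and (13) give φ(x,θ) − φ(x,−θ) = O(E). Adding the first estimate in (16) yields

$$t\le C\Big(\varepsilon t+\frac\delta{ka}\Big).$$

If Cc ≤ 1/2, both t and E are O(δ/(ka)). Now (12) gives (4). The uniqueness statement follows from (F3). ∎

## 6. Proof of Theorem 4

The first lemma reduces the unknown phase to a function of one direction. The second shows that this function is affine.

**Lemma 4.** Let f, g be continuous on 𝕊² × 𝕊² and satisfy (5) with the same k > 0. Suppose |f| = |g|, and suppose that for some real a ≠ 0

$$|f/a-1|\le\tfrac1{20},\qquad|g/a-1|\le\tfrac1{20}.$$

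Then there is a continuous real function χ such that

$$g(\omega,\theta)=e^{i\chi(\omega)}f(\omega,\theta)e^{-i\chi(\theta)}.\tag{17}$$

*Proof.* Write g = fe^{iφ}, with φ continuous and |φ| ≤ 2 arcsin(1/20). Set

$$\tau=\varphi(\omega,\theta)+\varphi(\theta,\omega),\qquad\psi=\varphi(\omega,\nu)-\varphi(\theta,\nu)-\varphi(\omega,\theta).$$

Multiply (5) for g by e^{−iφ(ω,θ)} and subtract (5) for f. This gives

$$\overline{f(\theta,\omega)}\,(1-e^{-i\tau})=2ik\int f(\omega,\nu)\overline{f(\theta,\nu)}\,(e^{i\psi}-1)\,d\sigma(\nu).$$

With h = a⁻¹fe^{iφ/2}, this identity becomes

$$\sin\frac\tau2=2ika\int R\,\sin\frac\psi2\,d\sigma(\nu),\qquad R=\frac{h(\omega,\nu)\overline{h(\theta,\nu)}}{\overline{h(\theta,\omega)}} .$$

Taking imaginary parts, we obtain

$$\int w\,\psi\,d\sigma(\nu)=0,\qquad w=(\operatorname{Re}R)\,\frac{\sin(\psi/2)}{\psi/2}.$$

The number h has the same modulus as f/a and g/a, and its argument lies between theirs. So |h − 1| ≤ 1/20, which gives |R − 1| < 1/6. Also |ψ| < 1/3. Hence |w − 1| ≤ 1/4, and

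$$\Big|\int\psi\,d\sigma(\nu)\Big|=\Big|\int(1-w)\psi\,d\sigma(\nu)\Big|\le\tfrac14\|\psi\|_\infty .$$

Put χ(ω) = ∫φ(ω,ν)dσ(ν) and r(ω,θ) = φ(ω,θ) − χ(ω) + χ(θ). Then

$$r(\omega,\theta)=-\int\psi\,d\sigma(\nu),\qquad\psi=r(\omega,\nu)-r(\theta,\nu)-r(\omega,\theta).$$

Therefore ‖r‖_∞ ≤ ¼‖ψ‖_∞ ≤ ¾‖r‖_∞, so r = 0. ∎

**Lemma 5.** Let f, g be holomorphic on Σ × Σ and satisfy (17) on 𝕊² × 𝕊², with χ continuous and real. Suppose that for some C

$$C^{-1}e^{-C|\omega|}\le|f(\omega,\bar\omega)|,\ |g(\omega,\bar\omega)|\le Ce^{C|\omega|}\qquad(\omega\in\Sigma).\tag{18}$$

Then χ(ω) = χ₀ + b·ω for some χ₀ ∈ ℝ and b ∈ ℝ³.

*Proof.* The manifold Σ is diffeomorphic to the tangent bundle of 𝕊², so it is connected and simply connected. A holomorphic function on Σ that vanishes on 𝕊² is zero.

Let ρ = e^{iχ}. For real θ and θ′, the identity

$$\rho(\theta)g(\omega,\theta)f(\omega,\theta')=\rho(\theta')g(\omega,\theta')f(\omega,\theta)$$

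holds for real ω, and hence for all ω ∈ Σ. So the quotients ρ(θ)g(ω,θ)/f(ω,θ), for different real θ, agree wherever they are defined.

Fix ω₀ ∈ Σ. By (18), the holomorphic function θ ↦ f(ω₀,θ)g(ω₀,θ) is nonzero at θ = ω̄₀. It is therefore nonzero at some real θ. Thus the quotients patch together to a zero-free holomorphic extension of ρ to Σ.

By simple connectedness, χ extends holomorphically to Σ. Identity (17) then holds on Σ × Σ, and $\chi(\bar\omega)=\overline{\chi(\omega)}$. Taking θ = ω̄ gives

$$e^{-2\operatorname{Im}\chi(\omega)}=g(\omega,\bar\omega)/f(\omega,\bar\omega).$$

By (18), |Im χ(ω)| ≤ C′(1 + |ω|).

For real orthonormal vectors p, q, expand the entire periodic function

$$\chi(p\cos z+q\sin z)=\sum_{n\in\mathbb Z}c_ne^{inz},\qquad c_{-n}=\bar c_n .$$

On the line Im z = y, the n-th Fourier coefficient of its imaginary part is i c_n sinh(ny). This is O(e^{|y|}), so c_n = 0 for |n| ≥ 2. Thus χ is affine on every great circle.

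The even part of χ is then constant on every great circle, and hence constant. The odd part, extended to ℝ³ homogeneously of degree one, is linear on every plane through the origin. It is therefore linear. ∎

The "if" statements in Theorem 4 follow from (F2).

For the converses, suppose that Lemmas 4 and 5 both apply to A₁, A₂ at some k. Then A₂ = e^{ib·(ω−θ)}A₁. By (F2), this is the amplitude of the first scatterer translated by −b/k, and (F3) finishes the proof. We use this argument in cases (a), (c) and (d).

**Case (a).** Scale to B = 1. By (10) and |A₁| = |A₂|, either both media vanish, or a₁ > 0 and a₂ = a₁(1 + O(ε)). In the second case Lemma 4 applies with a = a₁, provided c is small.

To check (18), let m be either medium and put w = √m e_{ikω̄}. Then

$$A(\omega,\bar\omega)=\frac{k^2}{4\pi}\Big\langle\big(\mathrm{Id}-k^2\sqrt m\,G_{ik}\sqrt m\big)^{-1}w,\;w\Big\rangle_{L^2}=\frac{k^2}{4\pi}\|w\|_{L^2}^2\,(1+O(\varepsilon)).$$

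Since m ≥ 0 is nonzero and compactly supported, (18) follows.

**Cases (c) and (d).** For small k, the amplitude of each scatterer has the form

$$A(\omega,\theta)=-\frac1{4\pi}\big\langle T_k^{-1}\mathcal Je_{ik\theta},\ \mathcal Je_{ik\bar\omega}\big\rangle,\qquad\omega,\theta\in\Sigma,\tag{19}$$

with a sesquilinear pairing. The operators are as follows.

- For a potential q supported in Ω, 𝒥 is multiplication by √q, and T_k = Id + √q G_{ik} √q on L²(Ω).
- For an obstacle D, 𝒥 is the trace on ∂D, and T_k : H^{−1/2}(∂D) → H^{1/2}(∂D) is the single-layer operator.

In both cases T_k is entire in k, and T₀ is symmetric and coercive. For the single-layer operator see [19, Chapter 8]. Hence Re⟨μ, T_kμ⟩ ≥ c′‖μ‖² for small k.

The amplitude is real-analytic in k on [0,∞). Near 0 this follows from (19). For k > 0 it follows from the uniquely solvable Lippmann–Schwinger or combined-layer equation [16], whose operator is entire in k. Thus |A₁| = |A₂| for all k > 0.

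As k → 0, A converges uniformly on 𝕊² × 𝕊² to the constant −⟨T₀⁻¹𝒥1, 𝒥1⟩/(4π). This constant is strictly negative unless the scatterer is trivial. The two limits have the same modulus, so they coincide.

Unless both scatterers are trivial, Lemma 4 therefore applies for small k. By coercivity, |A(ω,ω̄)| is comparable to ‖𝒥e_{ikω̄}‖², which gives (18). So Lemma 5 applies as well.

**Case (b).** By analyticity, |A₁| = |A₂| for all k > 0. Put μ_j = ∫m_j and

$$\mathcal E_j=\int m_j\,G_0m_j=\int_{\mathbb R^3}|\nabla G_0m_j|^2 .$$

By (F1), uniformly in real directions,

$$4\pi k^{-2}A_j(\omega,\theta)=\mu_j+O(k),\qquad4\pi k^{-2}A_j(\theta,\theta)=\mu_j+k^2\mathcal E_j+O(k^3).$$

Comparing squared moduli in the second formula gives μ₁² = μ₂² and μ₁𝓔₁ = μ₂𝓔₂. Both media are then nonzero, so both 𝓔_j are positive. It follows that μ₁ = μ₂ ≠ 0.

Lemma 4 now applies for all small k. By (17), the product

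$$A_j(\omega_1,\omega_2)\,A_j(\omega_2,\omega_3)\,A_j(\omega_3,\omega_1)$$

is independent of j on (𝕊²)³, and hence on Σ³.

Every ζ ∈ N is a limit of ikω(k) as k → 0, with ω(k) ∈ Σ. For ζ = 0 take ω constant. For ζ ≠ 0 take

$$ik\,\omega(k)=\zeta-\frac{k^2\bar\zeta}{2|\zeta|^2}.$$

If ikω₁ → ζ₁ and ikω₂ → ζ₂, then (F1) gives 4πk⁻²A_j(ω₁,ω₂) → M_j(ζ₂ − ζ₁). Choose the three limits to be −η, ζ and 0. We find that

$$M_j(\eta+\zeta)\,M_j(-\zeta)\,M_j(-\eta)\quad\text{is independent of }j\qquad(\eta,\zeta\in N).$$

Near 0 write log(M₂/M₁) = Σ_{n≥1} d_n, where d_n is a homogeneous polynomial of degree n with real coefficients. Since N is a cone, each d_n satisfies

$$d_n(\eta+\zeta)+(-1)^n\big(d_n(\eta)+d_n(\zeta)\big)=0\qquad(\eta,\zeta\in N).$$

Let n ≥ 2. Taking η = ζ shows that d_n = 0 on N, because 2ⁿ + 2(−1)ⁿ ≠ 0. The identity then shows that d_n vanishes on N + N ⊃ iℝ³, so d_n = 0.

Thus M₂(ζ) = e^{z·ζ}M₁(ζ) for some z ∈ ℝ³, first near 0 and then on all of ℂ³. This means m₂ = m₁(· − z). ∎

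## 7. A remark on the geodesic assumption

The Assumption in [1] requires every point of ℝ³ to be joined to the plane {x·θ = −B} by exactly one geodesic of n|dx| orthogonal to that plane. Read literally, and combined with n ≥ 1, it forces n ≡ 1. This is an elementary relative of the rigidity results in [20], and it is one reason to remove the assumption altogether.

To prove it, let d(x) be the Riemannian distance from x to the plane. A shortest path to the plane is an orthogonal geodesic. By the assumed uniqueness, every orthogonal geodesic is therefore minimizing for all time.

In the half-space {x·θ > B}, such a geodesic is a straight ray along which d grows at unit rate. Since d(x) ≤ x·θ + C there, the ray has direction θ. As d is 1-Lipschitz in this half-space, ∇d = θ almost everywhere in it. Evaluating far from the axis ℝθ gives d(x) = x·θ + B.

This is the Euclidean distance to the plane. Since n ≥ 1, the minimizing path must be the perpendicular segment, with n = 1 along it. These segments cover Ω, so n ≡ 1.

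This argument does not apply if regularity is assumed only up to the measurement surface. Theorems 1–4 need neither version of the assumption.
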